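\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\eop}{{\bar{\varepsilon}}}
\newcommand{\alphaop}{{\bar{\alpha}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\kar}{\operatorname{char}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Hochschild cohomology of Hecke algebras]{Hochschild cohomology of tame Hecke algebras via complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schroll and Snashall that, modulo
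nilpotence, the Hochschild cohomology ring of a non-semisimple Hecke algebra of
type $A$ has Krull dimension 1 in finite type and 2 in tame type. We treat both
types at once, using coverings of commutative complete intersections, and also
recover the ring itself and the finiteness conditions for support varieties.
\end{abstract}


\maketitle

\section*{Introduction}

\parskip7pt
\parindent0pt

The Hecke algebra $H_q(S_r)$ deforms the group algebra of the symmetric group.
Its modules have support varieties, which lie in the spectrum of the Hochschild
cohomology ring modulo nilpotence \cite{SnSo}. The blocks of finite and of tame
representation type were determined in \cite{EN}. Up to derived equivalence, the
non-semisimple blocks of finite type are symmetric Nakayama algebras, and in
characteristic other than 2 there is just one tame block, the algebra $A$ defined
below.

Schroll and Snashall \cite[Theorem 3.7]{SchSn} showed that this spectrum has
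dimension 1 in finite type and dimension 2 in tame type. More precisely, in every
characteristic, $\HH^*(A)$ modulo nilpotence is a polynomial ring on generators of
degrees 2 and 4, and $A$ satisfies the conditions {\bf Fg1.} and {\bf Fg2.} of
\cite{EHSST}. Their argument rests on Koszul duality. They present the Ext algebra
of $A$ by quiver and relations, find two central elements and sixteen module
generators, and return to Hochschild cohomology by a theorem of \cite{BGSS}. The
calculation of the full graded centre is left to the reader, and the finite type
case is taken from \cite{EH}. Erdmann and Solberg \cite{ES} obtained the finiteness
conditions independently, also from the Koszul dual. In characteristic zero,
Linckelmann \cite{L} later found the Krull dimension of $\HH^*(H_q(S_r))$ for all
$r$, by transfer from a parabolic subalgebra.

Our proof starts from the observation that $A$ is a double covering of the
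commutative algebra $K[a,b]/(a^2-b^2,ab)$, just as a symmetric Nakayama algebra is
a cyclic covering of $K[t]/(t^L)$. A complete intersection in $c$ variables has a
bimodule resolution given by a single formula, and a polynomial ring in $c$
variables acts on it by shifting exponents. Passing to the covering gives finite
generation and Krull dimension $c$ with no further calculation
(Corollary~\ref{cor:fg}). Two linear equations then determine the ring modulo
nilpotence of $A$ (Proposition~\ref{tame}). We need neither Koszul duality nor the
multiplication of the Ext algebra. The additive basis of $\HH^*(A)$ given in
\cite{SchSn} plays no part, and we do not rederive it. As in \cite{SchSn}, we quote
the classification of the blocks in order to reach the statement on Hecke algebras
(Theorem~\ref{Krull}).

The tools are classical. The resolution is Tate's \cite{T}; see \cite{BR} for its
use in Hochschild cohomology. The shift operators, and finite generation over them
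in the commutative case, go back to Gulliksen \cite{G} and Eisenbud \cite{E}.
Coverings are the smash products of \cite{CM}, and their Hochschild cohomology is
studied in \cite{MMM, GHS}. Sand{\o}y \cite{Sa} transfers the finiteness conditions
along double coverings when 2 is invertible. In that case $A$ is the wreath product
of $K[t]/(t^2)$ with $S_2$, the familiar form of a Rouquier block (see \cite{BT});
our description is a version of this which remains valid in characteristic 2. What
we add is the application of these tools to the theorem of \cite{SchSn}, and we
prove everything that we use about them.

In section~\ref{resolution} we introduce the coverings and their resolutions.
Section~\ref{finiteness} establishes finite generation and the Krull dimension.
In section~\ref{nilpotence} we identify the rings modulo nilpotence and return to
Hecke algebras.

Throughout, $K$ is an algebraically closed field of any characteristic,
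$\otimes=\otimes_K$, and paths are composed from left to right. The algebra $A$ has
quiver
$$\xymatrix{
0\ar@(ul,dl)[]_{\e}\ar@<1ex>[r]^{\alpha} &
1\ar@(ur,dr)[]^{\eop}\ar@<1ex>[l]^{\alphaop} }$$
and relations $\e\alpha=\alpha\eop=\eop\alphaop=\alphaop\e=0$,
$\e^2=\alpha\alphaop$ and $\eop^2=\alphaop\alpha$. For $n,m\geq1$, the symmetric
Nakayama algebra $B_{n,m}$ is the path algebra of the oriented $n$-cycle modulo the
paths of length $L=nm+1$. For a finite-dimensional algebra $\Lambda$ with radical
$J$, we put $\HH^*(\Lambda,M)=\Ext^*_{\Lambda^e}(\Lambda,M)$,
$\HH^*(\Lambda)=\HH^*(\Lambda,\Lambda)$ and
$E(\Lambda)=\Ext^*_\Lambda(\Lambda/J,\Lambda/J)$. Let $\N$ be the ideal generated by
the nilpotent elements of $\HH^*(\Lambda)$. By graded commutativity, all elements of
$\N$ are nilpotent and $\HH^*(\Lambda)/\N$ is commutative.

\section{Coverings and their minimal bimodule resolutions}\label{resolution}

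Let $G=\mathbb{Z}/n$, and grade $S=K[t_1,\dots,t_c]$ by giving each $t_i$ a
\emph{weight} $|t_i|\in G$. Let $f_1,\dots,f_c\in(t_1,\dots,t_c)^2$ be a regular
sequence of elements, homogeneous for the weight, such that
$$R=S/(f_1,\dots,f_c)$$
is a finite-dimensional local algebra. Let $\mathfrak m$ be its maximal ideal.

\begin{Definition}
For a $G$-graded $R$-bimodule $M=\bigoplus_g M_g$, let $\widetilde M$ be the space
of matrices $(m_{gh})_{g,h\in G}$ with $m_{gh}\in M_{h-g}$. The algebra
$\Lambda=\widetilde R$, under matrix multiplication, is the covering of $R$.
\end{Definition}

Clearly $M\mapsto\widetilde M$ is an exact functor to $\Lambda$-bimodules. For
homogeneous $v\in M$, write $v[g]$ for the matrix with $v$ in position $(g,g+|v|)$
and zeros elsewhere. The radical of $\Lambda$ is $J=\widetilde{\mathfrak m}$, the
idempotents $e_g=1[g]$ give a basis of $\Lambda/J$, and the elements $t_i[g]$ give a
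basis of $J/J^2$.

\begin{Lemma}\label{examples}
\begin{enumerate}
\item $B_{n,m}$ is the covering of $K[t]/(t^{L})$, where $G=\mathbb Z/n$ and $|t|=1$.
\item $A$ is the covering of $K[a,b]/(a^2-b^2,ab)$, where $G=\mathbb Z/2$, $|a|=0$
and $|b|=1$.
\end{enumerate}
\end{Lemma}

{\it Proof:} In (1), send the path of length $i$ starting at $g$ to $t^i[g]$. In
(2), the two polynomials are coprime, so they form a regular sequence, and $R$ has
basis $1,a,b,a^2$. Sending $\e,\eop,\alpha,\alphaop$ to $a[0],a[1],b[0],b[1]$
respects the relations and maps $A$ onto the 8-dimensional algebra $\widetilde R$.
This map is bijective, since $A$ is spanned by the vertices, the arrows, $\e^2$ and
$\eop^2$. $\Box$

We write $s'=s\otimes1$ and $s''=1\otimes s$; on a bimodule these act as left and
right multiplication by $s$. Choose $\gamma_{ij}\in S\otimes S$ of weight
$|f_j|-|t_i|$ with
\begin{equation}\label{gamma}
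f_j'-f_j''=\sum_i\gamma_{ij}(t_i'-t_i'').
\end{equation}
As $f_j$ has no linear term, $\gamma_{ij}$ has no constant term. Consider the vector
space
$$V={\textstyle\bigwedge}(T_1,\dots,T_c)\otimes K[U_1,\dots,U_c],$$
where $T_i$ has degree 1 and weight $|t_i|$, and $U_j$ has degree 2 and weight
$|f_j|$. It has a basis of monomials $\tau U^k$, with $\tau$ an exterior monomial and
$k\in\mathbb N^c$. Let $\partial_i$ be the odd derivation $\partial/\partial T_i$. Let
$\chi_j$ be the linear map which lowers the exponent of $U_j$ in a monomial by one,
and kills the monomial if that exponent is zero. On $F=R\otimes R\otimes V$ define
\begin{equation}\label{d}
d=\sum_i(t_i'-t_i'')\,\partial_i+\sum_{i,j}\gamma_{ij}\,T_i\,\chi_j ,
\end{equation}
where $T_i$ acts by left multiplication. This bimodule map preserves weights and
commutes with every $\chi_j$.

\begin{Proposition}\label{res}
The complex $P=\widetilde F$ is a minimal projective bimodule resolution of
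$\Lambda$. It is the direct sum, over all monomials $v\in V$ and all $g\in G$, of the
bimodules $\Lambda\, v[g]\,\Lambda\cong\Lambda e_g\otimes e_{g+|v|}\Lambda$.
\end{Proposition}

{\it Proof:} We first recall why $F$ resolves $R$; this is a case of
\cite[Theorem 4]{T}. Put
$$X=S\otimes R\otimes{\textstyle\bigwedge}(T_1,\dots,T_c,Y_1,\dots,Y_c)
\otimes K[U_1,\dots,U_c],$$
with $Y_j$ in degree 1, and let $\kappa$ be the Koszul differential given by
$\kappa T_i=t_i'-t_i''$ and $\kappa Y_j=f_j'$. By (\ref{gamma}), $\kappa$ kills
$Z_j=\sum_i\gamma_{ij}T_i-Y_j$. Hence $\kappa+\sum_jZ_j\chi_j$ is a differential on
$X$, and setting $f_j'=Y_j=0$ for all $j$ gives the quotient complex $(F,d)$.

Filter $X$ and $F$ by their degree in the variables $T$ and $U$. The associated
graded map of $X\to F$ is a direct sum of shifted copies of the Koszul resolution of
$R\otimes R$ on the regular sequence $f_1',\dots,f_c'$ in $S\otimes R$. So $X\to F$
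is a quasi-isomorphism.

Now use the $T_i$ and $Z_j$ as exterior generators. Then $X$ is the tensor product of
the Koszul complex of the $t_i'-t_i''$ over $S\otimes R=R[t_1',\dots,t_c']$, which
resolves $R$, with the $c$ complexes $\bigwedge(Z_j)\otimes K[U_j]$. In each of the
latter, $U_j^{k+1}\mapsto Z_jU_j^{k}$, so the homology is $K$ in degree 0. Thus $F$
resolves $R$, and by exactness $P$ resolves $\Lambda$.

The $(i,j)$ entry of $\widetilde{RvR}$ is
$\bigoplus_gR_{g-i}\,v\,R_{j-g-|v|}$, which gives the stated decomposition. Finally,
no coefficient in (\ref{d}) has a constant term, so $dP\subseteq JP+PJ$. $\Box$

\section{The conditions {\bf Fg1.} and {\bf Fg2.}}\label{finiteness}

In the terminology of \cite{EHSST}, $\Lambda$ satisfies {\bf Fg1.} and {\bf Fg2.} if
$E(\Lambda)$ is a finitely generated module over some commutative Noetherian graded
subalgebra $H\subseteq\HH^*(\Lambda)$ with $H^0=\HH^0(\Lambda)$.

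Let $K[\chi]=K[\chi_1,\dots,\chi_c]$, with each $\chi_j$ in degree 2, and let $C$ be
the subalgebra spanned by the monomials $\chi^k$ with $\sum_jk_j|f_j|=0$ in $G$. Since
$C$ contains $K[\chi_1^n,\dots,\chi_c^n]$, it is a finitely generated domain of Krull
dimension $c$, and $K[\chi]$ is a finitely generated $C$-module. The elements of $C$
act on $F$ by chain maps which preserve weights, so they act on $P$. This gives a
homomorphism of graded algebras
$$\iota:C\longrightarrow\HH^*(\Lambda).$$

\begin{Theorem}\label{finite}
The map $\iota$ is injective, and $\HH^*(\Lambda,M)$ is a finitely generated
$C$-module for every finite-dimensional $\Lambda$-bimodule $M$.
\end{Theorem}

{\it Proof:} Let $p=\sum_k p_k\chi^k\in C$ be homogeneous. Composing $p$ with the
augmentation $P\to\Lambda$ gives the cocycle which represents $\iota(p)$, namely
\begin{equation}\label{iota}
U^k[g]\mapsto p_ke_g,\qquad (\tau U^k)[g]\mapsto0\quad(\tau\neq1).
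\end{equation}
By minimality, coboundaries take their values in $J$. So $\iota(p)=0$ forces $p=0$.

Let $W$ be the degreewise dual of $V$. It is a free $K[\chi]$-module of rank $2^c$,
since in the dual basis $(\tau U^k)^*=\tau^*\circ\chi^k$. The dual $W_g$ of the
weight $g$ part of $V$ is a $C$-summand of $W$, and so is finitely generated over
$C$. By Proposition~\ref{res}, the total cochain space is the $C$-module
$$\Hom_{\Lambda^e}(P,M)=\bigoplus_{g,h\in G}W_{h-g}\otimes e_gMe_h .$$
This is Noetherian, hence so is its subquotient $\HH^*(\Lambda,M)$. $\Box$

\begin{Corollary}\label{cor:fg}
The algebra $\Lambda$ satisfies {\bf Fg1.} and {\bf Fg2.}, the algebra
$\HH^*(\Lambda)$ is finitely generated, and $\HH^*(\Lambda)/\N$ has Krull dimension
$c$. In particular, this dimension is $1$ for $B_{n,m}$ and $2$ for $A$.
\end{Corollary}

{\it Proof:} Take $M=\Lambda$ to see that $\HH^*(\Lambda)$ is a finitely generated
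module over its subring $\iota(C)$. This subring is a domain, so it meets $\N$ in
zero, and $\HH^*(\Lambda)/\N$ is a finite extension of $C$. Next take
$M=\End_K(\Lambda/J)$. By adjunction,
$\Hom_{\Lambda^e}(P,M)=\Hom_\Lambda(\Lambda/J\otimes_\Lambda P,\Lambda/J)$, so
$\HH^*(\Lambda,M)=E(\Lambda)$ as $C$-modules. The two conditions therefore hold with
$H$ generated by $\HH^0(\Lambda)$ and $\iota(C)$. $\Box$

\begin{remark}
The algebras of \cite[Section 1.1]{SchSn}, in which $\e^r=(\alpha\alphaop)^s$ and
$\eop^r=(\alphaop\alpha)^s$ with $r\geq2$ and $s\geq1$, are in the same way the double
coverings of $K[a,b]/(a^r-b^{2s},ab)$. Thus Proposition~\ref{res} and
Corollary~\ref{cor:fg} apply to all of them, although only $A$ is Koszul.
\end{remark}

\section{The Hochschild cohomology ring modulo nilpotence}\label{nilpotence}

Modulo $\N$, only the constant terms of a cocycle matter (compare \cite{SnSo}), and
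we record these in generating functions. Let $\varphi:P\to\Lambda$ be a cocycle of
some fixed degree. Define scalars $\lambda_g(v)$ by
$\varphi(v[g])\equiv\lambda_g(v)e_g$ modulo $J$, and put
$$\varphi_g(\tau)=\sum_k\lambda_g(\tau U^k)\,\chi^k\in K[\chi],$$
extended linearly in $\tau$. Since $\varphi(v[g])\in e_g\Lambda e_{g+|v|}$, we have
$\lambda_g(v)=0$ unless $|v|=0$. Hence $\varphi_g(1)\in C$, and modulo $J^2$ we have
\begin{equation}\label{rule}
\varphi\big((t_i'v)[g]\big)\equiv\lambda_{g+|t_i|}(v)\,t_i[g],\qquad
\varphi\big((t_i''v)[g]\big)\equiv\lambda_g(v)\,t_i[g].
\end{equation}

\begin{Lemma}\label{nil}
A cocycle with values in $J$ represents an element of $\N$. Consequently, if
$\varphi_g(1)$ is independent of $g$, and $\varphi_g(\tau)=0$ for all $g$ and all
exterior monomials $\tau\neq1$, then the class of $\varphi$ lies in $\iota(C)+\N$.
\end{Lemma}

{\it Proof:} A class coming from $\HH^*(\Lambda,J)$ is also represented on the bar
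resolution by a cocycle with values in $J$. The $i$th cup power of this cocycle has
values in $J^i$, and so vanishes for large $i$. For the second statement, subtract
from $\varphi$ the cocycle (\ref{iota}) with $p=\varphi_g(1)$. $\Box$

\begin{Proposition}\label{tame}
In every characteristic, $\HH^*(A)/\N$ is a polynomial ring $K[x,z]$, with $x$ in
degree $2$ and $z$ in degree $4$.
\end{Proposition}

{\it Proof:} Here $f_1=a^2-b^2$ has weight 0 and $f_2=ab$ has weight 1. Writing
$x=\chi_1$, $w=\chi_2$ and $z=w^2$, we get $C=K[x,z]$. We know that $C$ embeds in
$\HH^*(A)/\N$, so it suffices to show that every cocycle $\varphi$ satisfies the
conditions of Lemma~\ref{nil}. In (\ref{d}) we may take
$$d=(a'-a'')\partial_1+(b'-b'')\partial_2
+\big((a'+a'')x+b'w\big)T_1+\big(a''w-(b'+b'')x\big)T_2 .$$
Use (\ref{rule}) to read off the coefficients of $a[g]$ and of $b[g]$ in
$\varphi\big(d(\tau U^k)[g]\big)=0$, multiply by $\chi^k$ and sum over $k$. With
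$h=g+1$, this gives
\begin{align}
2x\,\varphi_g(T_1\tau)+w\,\varphi_g(T_2\tau)&=0,\label{a}\\
(\varphi_h-\varphi_g)(\partial_2\tau)+w\,\varphi_h(T_1\tau)
-x\,(\varphi_h+\varphi_g)(T_2\tau)&=0\label{b}
\end{align}
in the domain $K[x,w]$, for all $g$ and $\tau$.

Taking $\tau=T_1$ in (\ref{a}) gives $\varphi_g(T_1T_2)=0$ for both $g$. Taking
$\tau=T_2$ and $\tau=T_2T_1$ in (\ref{b}) then shows that $\varphi_g(1)$ and
$u=\varphi_g(T_1)$ are independent of $g$. Finally take $\tau=1$. Equation (\ref{a})
gives $w\varphi_g(T_2)=-2xu$, so (\ref{b}), multiplied by $w$, becomes
$(w^2+4x^2)u=0$. Hence $u=0$ and $\varphi_g(T_2)=0$. $\Box$

The same method gives the description in finite type, which is known from \cite{EH}.

\begin{Proposition}\label{nakayama}
$\HH^*(B_{n,m})/\N$ is a polynomial ring $K[y]$. The degree of $y$ is $2n$, unless
$L=2=\kar K$, when it is $1$.
\end{Proposition}

{\it Proof:} If $L=2=\kar K$, then $\Lambda=B_{1,1}$ is the group algebra $KS_2$, and
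$\HH^*(\Lambda)=\Lambda\otimes H^*(S_2,K)=\Lambda[y]$ with $y$ in degree 1. Exclude
this case. As $t^L$ has weight 1, we have $C=K[\chi^n]$, and we must show that
$\iota(C)+\N$ contains every class.

Let $\varphi$ have even degree, so that $\varphi_g(T)=0$. Since
$d(TU^k)=(t'-t'')U^k$, (\ref{rule}) gives $\varphi_{g+1}(1)=\varphi_g(1)$, and
Lemma~\ref{nil} applies.

A class of odd degree $2k+1$ has square zero if $\kar K\neq2$, so we may suppose that
$L>2$. The resolution $P$ is graded by path length, with $U^k$ of length $kL$ and
$TU^k$ of length $kL+1$. Our class lowers length by at most $kL+1$, so its square
lowers length by at most $2kL+2$. This is less than the length of $U^{2k+1}$. Hence
the square is represented by a cocycle with values in $J$, and is nilpotent. $\Box$

To pass to the Hecke algebras $H_q(S_r)$, $q\in K^\times$, we quote the following
facts. As usual, tame type excludes finite type.
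\begin{enumerate}
\item[(i)] A non-semisimple block of finite type is a Brauer tree algebra (see
\cite{EN} and \cite[Section 8]{Ar}). A Brauer tree algebra with $n$ edges and
exceptional multiplicity $m$ is derived equivalent to $B_{n,m}$
\cite[Theorem 4.2]{R1}.
\item[(ii)] The tame blocks are those with $q=-1$ and $2$-weight two \cite{EN}, and
they are all derived equivalent \cite[Theorems 7.2 and 7.12]{CR}. They include
$H_{-1}(S_4)$ and the principal block of $H_{-1}(S_5)$. If $\kar K\neq2$, the latter
has basic algebra $A$ \cite{EN}.
\item[(iii)] Derived equivalent algebras have isomorphic Hochschild cohomology rings
\cite{R2}.
\end{enumerate}

\begin{Theorem}[Schroll--Snashall]\label{Krull}
Let $B$ be a Hecke algebra $H_q(S_r)$, or a block of one, and suppose that $B$ is not
semisimple. If $B$ has finite or tame type, then $\HH^*(B)/\N$ is a finitely generated
commutative algebra. Its Krull dimension is $1$ in finite type and $2$ in tame type.
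For a block, it is isomorphic to $K[y]$ in finite type, and to $K[x,z]$ in tame type
when $\kar K\neq2$.
\end{Theorem}

{\it Proof:} Hochschild cohomology is the product of the rings attached to the
blocks, and a simple block contributes a factor $K$. So we may assume that $B$ is a
block. By (i)--(iii), Corollary~\ref{cor:fg} and Propositions~\ref{tame} and
\ref{nakayama} give the result, unless $B$ is tame and $\kar K=2$.

In that case $q=1$, and by (ii) and (iii) we may take $B$ to be the group algebra
$KS_4$. Then $\HH^*(B)=H^*(S_4,KS_4)$, for the conjugation action, is a finitely
generated module over its finitely generated subalgebra $H^*(S_4,K)$ \cite{Ev}. The
Krull dimension of this subalgebra is the $2$-rank of $S_4$ \cite{Q}, which is $2$.
$\Box$

\parskip0pt

\end{document}
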